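\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\Mcg}{Mcg}
\DeclareMathOperator{\DL}{DL}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\title[Products of trees in the handlebody group]{Products of trees in the handlebody group and other subgroups of mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that $F_2^n$ coarsely embeds into the genus $g$ handlebody group exactly if $n\leq g-1$. This proves a conjecture of Hagen and Sisto. More generally, $F_2^n$ coarsely embeds into a finitely generated subgroup of a mapping class group only if it embeds as a subgroup.
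\end{abstract}
\maketitle

\section{Introduction}
Let $V$ be a three-dimensional handlebody. Its mapping class group $\Mcg(V)$, the \emph{handlebody group}, is a finitely generated subgroup of $\Mcg(\partial V)$. This article is about the products of trees which fit into this group, and into other subgroups of surface mapping class groups.

A map between metric spaces is a \emph{coarse embedding} if the distance between two image points is bounded above and below by unbounded increasing functions of the distance between the points. A map between connected graphs of bounded valence is \emph{regular} if it is Lipschitz and its fibres have bounded size. Quasi-isometric embeddings and inclusions of finitely generated subgroups are coarse embeddings, and coarse embeddings are regular. We write $\DL_n$ for the horocyclic product of $n$ trivalent trees (see Section~\ref{sec:model}). It is a subset of the product of these trees, and $\DL_2$ is a Cayley graph of the lamplighter group $\Z/2\wr\Z$.

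We prove the following two theorems.

\begin{theorem}\label{thm:handlebody}
Let $V$ be a handlebody of genus $g\geq 2$. If $F_2^n$ coarsely embeds into $\Mcg(V)$, then $n\leq g-1$. On the other hand, $\Mcg(V)$ has an undistorted subgroup isomorphic to $F_2^{g-1}$.
\end{theorem}

\begin{theorem}\label{thm:general}
Let $G$ be a finitely generated group, a finite index subgroup of which embeds into the mapping class group of an orientable surface of finite type. For $n\geq 2$, the following are equivalent.
\begin{enumerate}[i)]
\item There is a regular map $\DL_n\to G$.
\item There is a coarse embedding $F_2^n\to G$.
\item $G$ has a subgroup isomorphic to $F_2^n$.
\item $G$ has an undistorted subgroup isomorphic to $F_2^n$.
\end{enumerate}
\end{theorem}

The closest earlier work is that of Hagen and Sisto \cite{HS}. Using asymptotic cones, they found the largest $n$ for which $F_2^n$ coarsely embeds into a mapping class group, a Torelli group or a Johnson kernel. They conjectured that for quasi-isometric embeddings into the handlebody group the answer is $g-1$, and Theorem~\ref{thm:handlebody} confirms this. Their suggested approach is to show that one-holed tori can be left out of the count, as for the Torelli group. We argue differently, since one-holed tori do support factors of maximal products in the handlebody group, two tori at a time (Proposition~\ref{prop:necklace}).

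Before that, Hume and Sisto \cite{HuS} obstructed coarse embeddings of products into hyperbolic groups, and Bensaid \cite{Ben} bounded the number of factors by the rank of the target for several classes of spaces. Hume, Mackay and Tessera \cite{HMT} used $\DL_2$ as an obstruction to regular maps.

Theorem~\ref{thm:general} needs no assumption on the geometry of the subgroup or on its distortion. It does need more than coarse geometry of the ambient group: an irreducible cocompact lattice in $\mathrm{PGL}_2(\Q_p)\times\mathrm{PGL}_2(\Q_q)$ is quasi-isometric to $F_2^2$, but has no such subgroup.

Hagen and Sisto also ask for the optimal number of factors for surface braid groups, and about the case of Coxeter groups. Theorem~\ref{thm:general} applies to both.

\begin{corollary}\label{cor:braid}
Let $\Sigma$ be a closed orientable surface of genus $g\geq 2$, and let $m\geq 1$. Then $F_2^n$ coarsely embeds into the braid group $B_m(\Sigma)$ exactly if $n\leq\min\{m,\,g-1+\lfloor m/2\rfloor\}$.
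\end{corollary}

\begin{corollary}\label{cor:coxeter}
Let $G$ be a finitely generated Coxeter group, or a finitely generated subgroup of a right-angled Artin group. Then $F_2^n$ coarsely embeds into $G$ exactly if it embeds as a subgroup. In particular, the largest $n$ for which $F_2^n$ is a subgroup is a quasi-isometry invariant among such groups.
\end{corollary}

\medskip
A related construction appears in Hensel's study of stabilisers in the handlebody group \cite{Hen}. He distorts stabilisers with the short elements $\Psi^kP\Psi^{-k}$, where $P$ is a handle slide and $\Psi$ is a pseudo-Anosov map of an interval bundle. Doing this at both ends of the bundle gives a regular map from the lamplighter group (Example~\ref{ex:slides}). We use this group, and its analogues with more factors, as a test object. We show that such a map can only occur for the reason it does in that example, namely because of free subgroups with disjoint supports.

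One step resembles the proof of Hensel's undistortion theorem. A configuration is moved into the stabiliser of a multicurve by a procedure which depends on choices, and the choices are then made to agree. For meridians, he does this by surgery inside the handlebody group. His distortion theorem shows that for general curves it cannot be done there with linear control. We project in the ambient mapping class group, and return to the subgroup by counting.

To find the multicurve we use coarse differentiation, in the spirit of \cite{BJLPS,EFW}, in the hyperbolic spaces of Bestvina--Bromberg--Fujiwara \cite{BBF}. Playing the growth of trees against the size of small balls is an idea also present in \cite{HuS,Ben,HS}.

\section{Preliminaries}
This section fixes notation and states the results from the literature on which we rely.

\subsection{Subsurfaces and Projections}
Let $S$ be a connected oriented surface of finite type, without boundary, which contains two disjoint non-isotopic essential curves. The mapping class group of any orientable surface of finite type virtually embeds into that of such a surface. Put $M=\Mcg(S)$. We fix a left invariant word metric $d$ on $M$, and write $B(R)$ for the ball of radius $R$ about the identity.

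A \emph{domain} is an isotopy class of connected essential subsurfaces other than pairs of pants. Annuli and $S$ itself are allowed, and the boundary of an annulus means its core curve. A multicurve \emph{cuts} a domain if it cannot be isotoped off it. If two distinct domains cannot be made disjoint, then the boundary of at least one of them cuts the other.

By a \emph{subsurface} we mean a possibly empty union $Z$ of disjoint, distinct domains. The multicurve $\partial Z$ determines $Z$ up to boundedly many choices. We write $M(Z)$ for the group of mapping classes supported in $Z$. It contains the Dehn twists about the curves of $\partial Z$.

A finite set $\cU$ of domains \emph{fills} a subsurface $Z$, obtained by taking their union in minimal position and adding the complementary discs and once-punctured discs. The multicurve $\partial Z$ cuts no member of $\cU$. Any domain which can be isotoped off each member of $\cU$ can be isotoped off $Z$.

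For markings or multicurves cutting a domain $W$, let $d_W$ be the diameter of the union of their projections to the curve graph of $W$. We fix a complete marking $\mu$, and for $g\in M$ we abbreviate $g\mu$ to $g$ in the arguments of $d_W$. Put $[x]_K=x$ if $x\geq K$, and $[x]_K=0$ otherwise.

There are a constant $\kappa\geq1$ and a finite set $\cC_0$ of multicurves, including the empty one, with the following properties. In (P1) and (P3), $K\geq\kappa$ is arbitrary and $C$ depends on $K$.
\begin{enumerate}[(P1)]
\item For all $g,h\in M$,
\[ \tfrac1C\, d(g,h)-C\leq\sum_W[d_W(g,h)]_K\leq C\,d(g,h)+C. \]
\item If $d_U(g,h)\geq\kappa$ and $\partial U$ cuts $W$, then $d_W(g,\partial U)\leq d_W(g,h)+\kappa$.
\item For every $g\in M$ and multicurve $\gamma$ there is $g'\in M$ with $\gamma\in g'\cC_0$ and
\[ d(g,g')\leq C\sum_{W\text{ cut by }\gamma}[d_W(g,\gamma)]_K+C. \]
\item If $\gamma,\gamma'$ are disjoint and cut $W$, then $d_W(\gamma,\gamma')\leq\kappa$. If $\gamma\in g\cC_0$ cuts $W$, then $d_W(g,\gamma)\leq\kappa$.
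\item Let $W$ lie in a component $Y$ of $S-\gamma$, and not be an annulus about a curve of $\gamma$. If $k\in M$ is supported outside $Y$, then $d_W(g,kg)\leq\kappa$ for all $g$.
\item For all $g,h$ and $\gamma$ there is a multitwist $\tau$ about $\gamma$ so that $d_W(\tau g,h)\leq\kappa$ for every annulus $W$ about a curve of $\gamma$.
\end{enumerate}
Property (P1) is the distance formula \cite[Theorem~6.12]{MM2}. Property (P2) is a standard consequence of the bounded geodesic image theorem \cite[Theorem~3.1]{MM2} if $U\subset W$, and of Behrstock's inequality \cite[Theorem~4.3]{Beh} otherwise. Property (P3) is the estimate for the distance to the set of markings whose base contains $\gamma$ \cite[Proposition~3.1]{BKMM}, combined with the fact that there are finitely many orbits of markings. The remaining three are elementary properties of projections; see \cite[Section~2]{MM2}.

\subsection{Hyperbolic Spaces}
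The following is the construction of quasi-trees of curve graphs, together with one half of its distance formula. We enlarge $\kappa$ if necessary.

\begin{theorem}[{\cite[Sections~4 and~5]{BBF}}]\label{thm:bbf}
There are a finite index subgroup $\Gamma<M$, a partition of the set of domains into classes $\mathbf Y_1,\ldots,\mathbf Y_N$, Gromov hyperbolic geodesic spaces $\cX_1,\ldots,\cX_N$ with isometric $\Gamma$--actions and basepoints $o_j$, and a constant $C_0\geq 1$, so that
\[ \sum_{U\in\mathbf Y_j}[d_U(g,h)]_\kappa\leq C_0\,d(go_j,ho_j)+C_0 \]
for all $j$ and all $g,h\in\Gamma$.
\end{theorem}

We need only one fact about hyperbolic spaces. Choose $\delta$ so that Gromov products in each $\cX_j$ satisfy $(p|q)\geq\min\{(p|w),(w|q)\}-\delta$.

\begin{lemma}\label{lem:chain}
Let $p_0,\ldots,p_\ell\in\cX_j$, with $d(p_s,p_{s+1})\leq L$ and $d(o_j,p_s)\geq b$ for all $s$. Then
\[ d(p_0,p_\ell)\leq d(o_j,p_0)+d(o_j,p_\ell)-2b+L+2\delta\lceil\log_2\ell\rceil. \]
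\end{lemma}
\begin{proof}
Based at $o_j$, we have $(p_s|p_{s+1})\geq b-L/2$. Repeated bisection gives $(p_0|p_\ell)\geq b-L/2-\delta\lceil\log_2\ell\rceil$, which is the claim.
\end{proof}

\subsection{Free Subgroups}
Every subgroup of $M$ is virtually abelian or contains $F_2$ \cite{Iva,McC}. We need a uniform version of this, whose proof is an argument of Jolissaint \cite{Jol}.

\begin{lemma}\label{lem:growth}
There is a polynomial $Q$ so that every subgroup $H<M$ which does not contain $F_2$ satisfies $|H\cap B(R)|\leq Q(R)$ for all $R$.
\end{lemma}
\begin{proof}
By \cite{BM}, $M$ has the rapid decay property. That is, there is a polynomial $Q_0$ so that convolution by a function $u$ supported in $B(R)$ has norm at most $Q_0(R)\|u\|_2$ on $\ell^2(M)$. Let $u$ be the indicator function of $H\cap B(R)$. Since $H$ is amenable, this norm equals $\|u\|_1=\|u\|_2^2$. Hence $|H\cap B(R)|=\|u\|_2^2\leq Q_0(R)^2$.
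\end{proof}

\begin{lemma}\label{lem:undistorted}
Let $Z_1,\ldots,Z_n$ be disjoint subsurfaces, and suppose that each $H_i<M(Z_i)$ contains $F_2$. Then there are free subgroups $H_i'<H_i$ of rank two which generate an undistorted copy of $F_2^n$ in $M$.
\end{lemma}
\begin{proof}
As $H_i$ is not virtually abelian, there are a non-annular domain $W_i$ and two elements of $H_i$ which preserve $W_i$ and restrict to independent pseudo-Anosov maps on it \cite{Iva,McC}. These elements preserve $\partial Z_i$ and fix all curves outside $Z_i$, and so $W_i\subset Z_i$. They act as independent loxodromic isometries on the hyperbolic curve graph of $W_i$ \cite{MM1}. High powers therefore generate a free group $H_i'$ whose orbit map to this graph is a quasi-isometric embedding.

For $j\neq i$, the group $H_j'$ commutes with $H_i'$ and fixes every curve in $W_i$. Thus the orbit map from $H_1'\times\cdots\times H_n'$ to the product of the $n$ curve graphs is a quasi-isometric embedding. The projection of $M$ to each curve graph is coarsely Lipschitz by (P1), and the lemma follows.
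\end{proof}

\section{Commuting Subgroups}
Fix $n\geq2$. Let $\Delta_R$ be the graph whose vertices are the $n$--tuples of binary words of total length $R$. An edge deletes the last letter of one word and appends a letter to another. A map from the vertices of $\Delta_R$ to $M$ is \emph{$L$--regular} if adjacent vertices have images at distance at most $L$, and all fibres have at most $L$ elements. This section proves the following theorem, from which all other results are deduced.

\begin{theorem}\label{thm:main}
Let $G<M$ be any subgroup. Suppose that for some $L$ and every $R$ there is an $L$--regular map $\Delta_R\to M$ with image in $G$. Then there are disjoint subsurfaces $Z_1,\ldots,Z_n$ so that each $G\cap M(Z_i)$ contains $F_2$.
\end{theorem}

\subsection{Lamplighters and Slides}\label{sec:model}
Give the trivalent tree a height function for which every vertex has one neighbour one step lower and two neighbours one step higher. The vertices of $\DL_n$ are the $n$--tuples of vertices whose heights sum to zero. An edge moves one coordinate a step down and another a step up; see \cite{BNW}.

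The inclusion of $\DL_n$ into the product of the trees is regular, and this product is quasi-isometric to $F_2^n$. Moreover, $\DL_n$ contains every $\Delta_R$ as a subgraph. To see this, choose $n$ vertices whose heights sum to $-R$, and label the vertices above each of them by binary words.

The next example is not needed for the proofs, but it illustrates them. It is a two-sided form of the construction in \cite[Section~4.3]{Hen}; compare also \cite[Section~3]{HH}.

\begin{example}\label{ex:slides}
Let $X$ be a one-holed torus. Attach a one-handle to $X\times[0,1]$ along two discs $D^0,D^1\subset\partial X\times[0,1]$, with $D^0$ below level $\frac12$ and $D^1$ above it. The result is a handlebody $V$ of genus three. The curve $\partial X\times\{\frac12\}$ and the meridian of the handle cut $\partial V$ into twice-holed tori $Y^0$ and $Y^1$.

Choose a basis $e_1,e_2$ of $H_1(X)$, and extend it by a class $e_3$ which runs once over the handle. Let $\psi\in\Mcg(X)$ act on $H_1(X)$ with an eigenvalue $\lambda>2$, and extend $\psi\times\mathrm{id}$ by the identity to a map $\Psi$ of $V$. Let $P_j$ be a slide of $D^j$, supported in $Y^j$, which acts on $H_1(V)$ by $e_3\mapsto e_3+e_1$. Put $p_k=\Psi^kP_0\Psi^{-k}$ and $q_k=\Psi^kP_1\Psi^{-k}$. Every $p_k$ commutes with every $q_l$.

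For a finitely supported $\eta:\Z\to\{0,1\}$ and $t\in\Z$, define
\[ f(\eta,t)=\big(\cdots p_{t-1}^{\eta_{t-1}}p_t^{\eta_t}\big)\big(\cdots q_{t+2}^{\eta_{t+2}}q_{t+1}^{\eta_{t+1}}\big)\Psi^t. \]
Changing $\eta_t$ multiplies $f$ on the right by $P_0^{\pm1}$. Increasing $t$ by one multiplies it on the right by $\Psi$ or $\Psi P_0P_1^{-1}$. Hence $f$ is a Lipschitz map from $\Z/2\wr\Z$ to $\Mcg(V)$. It is injective: $f(\eta,t)$ acts on $H_1(X)$ by $\psi_*^t$ and sends $e_3$ to $e_3+\sum_k\eta_k\psi_*^ke_1$, and this sum determines $\eta$ because $\lambda>2$.
\end{example}

\subsection{Separating Variables}
In Example~\ref{ex:slides}, each of the two families of slides is recorded in its own part of the surface. We now show that on a large subset of $\Delta_R$, any Lipschitz map to a hyperbolic space records only one of the $n$ words.

Let $\Sigma_R=\{t\in\R_{\geq0}^n:\sum t_i=R\}$, with the $\ell^1$--metric. For $c\in\Z_{\geq0}^n$ and an integer $r\geq1$ with $\sum c_i=R-nr$, put
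\[ \sigma(c,r)=\{t\in\Sigma_R: t_i\geq c_i\text{ for all }i\}. \]
This simplex has barycentre $z=c+(r,\ldots,r)$. Its $i$--th vertex $z^i$ is obtained from $c$ by adding $nr$ to the $i$--th coordinate. The following is a standard form of quantitative differentiation; compare \cite{BJLPS}.

\begin{lemma}\label{lem:affine}
Given $L,N$ and $\epsilon>0$, there is $\theta>0$ so that the following holds for all large $R$. For any $L$--Lipschitz functions $\rho_1,\ldots,\rho_N$ on $\Sigma_R$ there is a simplex $\sigma(c,r)$ with $r\geq\theta R$, on which each $\rho_j$ is within $\epsilon r$ of an affine function.
\end{lemma}
\begin{proof}
Otherwise there are $R_k\to\infty$ and tuples $\rho^k$ for which no simplex with $r\geq R_k/k$ works. After subtracting constants and passing to a subsequence, the maps $t\mapsto\rho^k(R_kt)/R_k$ converge uniformly to a Lipschitz map $\rho$ on $\Sigma_1$.

By Rademacher's theorem, $\rho$ is differentiable at some interior point $p$. For small $s>0$, each coordinate of $\rho$ is therefore within $\epsilon s/4$ of an affine function on $\sigma=\{t\in\Sigma_1:t_i\geq p_i-s\text{ for all }i\}$. For large $k$, the set $R_k\sigma$ contains a simplex $\sigma(c,r)$ with $r\geq sR_k/2$. On it, each $\rho^k_j$ is within $\epsilon sR_k/2\leq\epsilon r$ of an affine function. This is a contradiction once $1/k\leq s/2$.
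\end{proof}

Let $\Omega$ be the set of binary words of length $R$. For $x\in\Omega^n$ and $t\in\{0,\ldots,R\}^n$, write $x|t$ for the tuple obtained by truncating each $x_i$ to length $t_i$. If $t\in\Sigma_R$, this is a vertex of $\Delta_R$. The \emph{density} of a subset of a finite set is the proportion of elements it contains.

\begin{proposition}\label{prop:separate}
Given $L$ and $\epsilon>0$, there are $\theta>0$ and a polynomial $P$ so that the following holds for all large $R$. For any $L$--Lipschitz maps $F_j:\Delta_R\to\cX_j$, $j=1,\ldots,N$, there are
\begin{itemize}
\item a simplex $\sigma(c,r)$ with $r\geq\theta R$ and barycentre $z$,
\item words $v_i$ of length $c_i$, with sets of extensions $A_i\subset\Omega$,
\item a subset $E\subset A_1\times\cdots\times A_n$ of density at least $1/P(R)$, and
\item a function $\iota:\{1,\ldots,N\}\to\{1,\ldots,n\}$,
\end{itemize}
so that $d\big(F_j(x|z),F_j(y|z)\big)\leq\epsilon r$ whenever $x,y\in E$ satisfy $x_{\iota(j)}=y_{\iota(j)}$.
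\end{proposition}
\begin{proof}
For $x\in\Omega^n$, the functions
\[ \rho_j^x(t)=d\big(o_j,F_j(x|t)\big) \]
are $L$--Lipschitz on the integer points of $\Sigma_R$. Extend them to $L$--Lipschitz functions on $\Sigma_R$. Lemma~\ref{lem:affine} gives a simplex $\sigma(c,r)$, depending on $x$, with $r\geq\theta R$, on which they are within $\epsilon r/10$ of affine functions.

The $j$--th affine function attains its maximum over the simplex at a vertex $z^{\iota(j)}$. It is therefore nondecreasing along the segment from $z$ to $z^{\iota(j)}$. The points $t_s=z+\frac sr(z^{\iota(j)}-z)$, for $s=0,\ldots,r$, are integer points of this segment, and
\begin{equation}\label{eq:monotone}
\rho_j^x(t_s)\geq\rho_j^x(z)-\epsilon r/5 .
\end{equation}
Consecutive vertices $x|t_s$ and $x|t_{s+1}$ have distance at most $n$ in $\Delta_R$.

For each $x$, record $c$, $r$, $\iota$ and the integer parts of the $N$ numbers $\rho_j^x(z^{\iota(j)})-\rho_j^x(z)$. These numbers have absolute value at most $2LR$, so the number of possible records is at most a polynomial $P(R)$. Some record is thus shared by a subset of $\Omega^n$ of density at least $1/P(R)$. Partition $\Omega^n$ according to the value of $x|c$. In some part $A_1\times\cdots\times A_n$, given by $x|c=(v_1,\ldots,v_n)$, the set $E$ of tuples with this record still has density at least $1/P(R)$.

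Now let $x,y\in E$ satisfy $x_i=y_i$, where $i=\iota(j)$. For $k\neq i$, the $k$--th coordinate of both $x|z^i$ and $y|z^i$ is $v_k$. Hence $x|z^i=y|z^i$. Since $x$ and $y$ have the same record, it follows that $|\rho_j^x(z)-\rho_j^y(z)|\leq1$.

The points $F_j(x|t_s)$, followed by the points $F_j(y|t_s)$ in reverse order, form a chain from $F_j(x|z)$ to $F_j(y|z)$ with $2r$ steps of size at most $nL$. By \eqref{eq:monotone} and Lemma~\ref{lem:chain},
\[ d\big(F_j(x|z),F_j(y|z)\big)\leq 1+2\epsilon r/5+nL+2\delta\lceil\log_2 2r\rceil. \]
As $r\geq\theta R$, this is at most $\epsilon r$ for large $R$.
\end{proof}

\subsection{Projecting to Stabilisers}
The next two lemmas concern $M$ alone. The first one moves a pair of mapping classes into a coset of some $M(Z)$.

\begin{lemma}\label{lem:project}
For every $K\geq\kappa$ there is $C$ with the following property. Let $g,h\in M$ and $D\geq1$. Let $\cU$ be a finite set of domains, filling the subsurface $Z$, so that
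\[ d_U(g,h)\geq\kappa\ \text{ for all }U\in\cU,\qquad \sum_{W\notin\cU}[d_W(g,h)]_K\leq D. \]
Then there are $a,b\in B(CD)$ with $\partial Z\in ga\,\cC_0$ and $h\in M(Z)\,gb$.
\end{lemma}
\begin{proof}
We write $O(D)$ for a quantity bounded by $D$ times a constant depending only on $S$ and $K$. Put $\gamma=\partial Z$.

Suppose that $\gamma$ cuts $W$. Then $W$ is not contained in any member of $\cU$, and in particular $W\notin\cU$. Also, $W$ cannot be isotoped off $Z$, and so it cannot be isotoped off some $U\in\cU$. Hence $\partial U$ cuts $W$. As $\partial U$ and $\gamma$ are disjoint, (P2) and (P4) give $d_W(g,\gamma)\leq d_W(g,h)+2\kappa$. Therefore
\[ \sum_{W\text{ cut by }\gamma}[d_W(g,\gamma)]_{K+2\kappa}\leq 3D, \]
and the same holds with $h$ in place of $g$. By (P3) there are $g',h'$ with $d(g,g')=O(D)$ and $d(h,h')=O(D)$, so that $\gamma$ lies in both $g'\cC_0$ and $h'\cC_0$. We put $a=g^{-1}g'$.

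There are finitely many ways to label and orient the curves of a member of $\cC_0$. After multiplying $h'$ on the right by an element of a fixed finite set, we may thus assume that $h'g'^{-1}$ fixes each oriented curve of $\gamma$. Then $h'g'^{-1}=k_2k_1$, where $k_1\in M(Z)$, and $k_2$ is supported outside the non-annular components of $Z$. Multitwists about $\gamma$ can be moved between the two factors. Using (P6), we do this so that $d_W(k_1g',h')\leq\kappa$ for all annuli $W$ about curves of $\gamma$.

It remains to estimate $d_W(k_1g',h')$ for the other domains $W$. There are three cases.
\begin{itemize}
\item If $\gamma$ cuts $W$, then $d_W(k_1g',h')\leq2\kappa$ by (P4), since $\gamma$ lies in both $k_1g'\cC_0$ and $h'\cC_0$.
\item If $W$ lies in a non-annular component of $Z$, then $d_W(k_1g',h')\leq\kappa$ by (P5), since $h'=k_2k_1g'$.
\item If $W$ lies in another component of $S-\gamma$, then $W\notin\cU$, and (P5) applied to $k_1$ gives
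\[ d_W(k_1g',h')\leq\kappa+d_W(g',g)+d_W(g,h)+d_W(h,h'). \]
\end{itemize}
Only the third case contributes to the sum with threshold $4K$, and so
\[ \sum_W[d_W(k_1g',h')]_{4K}\leq 4\sum_W[d_W(g',g)]_K+4D+4\sum_W[d_W(h,h')]_K. \]
By (P1) the right hand side is $O(D)$, and then $d(k_1g',h')=O(D)$. Hence $b=(k_1g)^{-1}h$ has length $O(D)$, as required.
\end{proof}

The second lemma does this for all directions of a box at once, and shows that the resulting subsurfaces are disjoint.

\begin{lemma}\label{lem:box}
There is $C=C(S,n)$ with the following property. Let $\cD_1,\ldots,\cD_n$ be a partition of the set of domains, with empty classes allowed, and let $D\geq 1$. Let $g$, $g_i$ and $g_{ij}=g_{ji}$ be elements of $M$ so that for all $i\neq j$,
\[ \sum_{U\in\cD_i}[d_U(g,g_j)]_\kappa\leq D\qquad\text{and}\qquad\sum_{U\in\cD_i}[d_U(g_i,g_{ij})]_\kappa\leq D. \]
Then there are disjoint subsurfaces $Z_1,\ldots,Z_n$ and elements $a_i,b_i\in B(CD)$ with $\partial Z_i\in ga_i\,\cC_0$ and $g_i\in M(Z_i)\,gb_i$.
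\end{lemma}
\begin{proof}
For $U\in\cD_i$ put
\[ m_U=\max_{j\neq i}\ \max\{d_U(g,g_j),\,d_U(g_i,g_{ij})\}. \]
By assumption, $\sum_{U\in\cD_i}[m_U]_\kappa\leq2nD$. Define
\[ \cU_i=\{U\in\cD_i: d_U(g,g_i)>2m_U+3\kappa\}. \]
This set is finite by (P1). Let $Z_i$ be the subsurface it fills.

We first show that any $U\in\cU_i$ and $W\in\cU_j$ with $i\neq j$ are disjoint. They are distinct, so otherwise we may assume by symmetry that $\partial U$ cuts $W$. Both $d_U(g,g_i)$ and $d_U(g_j,g_{ij})\geq d_U(g,g_i)-2m_U$ exceed $\kappa$. Applying (P2) to these two pairs gives
\[ d_W(g,\partial U)\leq m_W+\kappa,\qquad d_W(g_j,\partial U)\leq m_W+\kappa. \]
Thus $d_W(g,g_j)\leq2m_W+2\kappa$, which contradicts $W\in\cU_j$. It follows that the $Z_i$ can be realised disjointly.

Next, suppose that $W\in\cD_i\setminus\cU_i$ and $d_W(g,g_i)\geq5\kappa$. Then $m_W\geq\kappa$ and $d_W(g,g_i)\leq5m_W$. For $j\neq i$, the sum of $[d_W(g,g_i)]_\kappa$ over $W\in\cD_j$ is at most $D$. Together, these give
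\[ \sum_{W\notin\cU_i}[d_W(g,g_i)]_{5\kappa}\leq 11nD. \]
Now apply Lemma~\ref{lem:project} to $g$, $g_i$ and $\cU_i$, with $K=5\kappa$.
\end{proof}

\subsection{Making the Choices Agree}
The subsurfaces and error terms in Lemma~\ref{lem:box} depend on the box. However, for a given $g$ there are few possibilities for them. Balls in $M$ grow at most exponentially, $\cC_0$ is finite, and $\partial Z_i$ determines $Z_i$ up to boundedly many choices. Hence there is $C_1=C_1(S,n)$ so that, for fixed $g$ and $D$, the tuple $(Z_i,b_i)_{i\leq n}$ takes at most $2^{C_1D}$ values.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f:\Delta_R\to G$ be the given map. The group $G\cap\Gamma$ has finite index in $G$. Multiplying each value of $f$ on the right by one of finitely many elements, and increasing $L$ independently of $R$, we may assume that $f$ takes values in $G\cap\Gamma$. We may also assume that the maps $F_j(v)=f(v)o_j$ are $L$--Lipschitz.

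Put $\epsilon=1/(2C_0C_1N)$, let $R$ be large, and apply Proposition~\ref{prop:separate}. We keep its notation, and write $A=A_1\times\cdots\times A_n$ and $\phi(x)=f(x|z)$. Let $\cD_i$ be the union of the classes $\mathbf Y_j$ with $\iota(j)=i$, and put $D=C_0N(\epsilon r+1)$. By Theorem~\ref{thm:bbf},
\begin{equation}\label{eq:small}
\sum_{U\in\cD_i}[d_U(\phi(x),\phi(y))]_\kappa\leq D\qquad\text{if }x,y\in E\text{ and }x_i=y_i.
\end{equation}

For $x,y\in A$ and $I\subset\{1,\ldots,n\}$, let $x^I\in A$ have $i$--th coordinate $y_i$ for $i\in I$, and $x_i$ otherwise. Call $(x,y)$ a \emph{box} if all $2^n$ points $x^I$ lie in $E$. Applying the Cauchy--Schwarz inequality once in each coordinate shows that the boxes have density at least $P(R)^{-2^n}$ in $A\times A$. We fix $x$ so that $(x,y)$ is a box for a set of $y\in A$ of at least this density, and put $g=\phi(x)$.

For each such $y$, the elements
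\[ g,\qquad g_i(y)=\phi(x^{\{i\}}),\qquad g_{ij}(y)=\phi(x^{\{i,j\}}) \]
satisfy the assumptions of Lemma~\ref{lem:box}, by \eqref{eq:small}. We obtain a tuple $(Z_i,b_i)_{i\leq n}$ for each $y$. By the count above, this tuple is constant on a set $E'\subset A$ of density at least
\[ \beta=P(R)^{-2^n}2^{-C_1D}=P(R)^{-2^n}\,2^{-C_0C_1N}\,2^{-r/2}. \]
We claim that these disjoint subsurfaces $Z_i$ have the required property.

Fix $i$. The projection of $E'$ to $A_i$ has density at least $\beta$. Therefore the vertex $x^{\{i\}}|z$ takes at least $\beta2^r$ values as $y$ ranges over $E'$, and
\[ \Lambda=\{g_i(y):y\in E'\} \]
has at least $\beta2^r/L$ elements. Any two of these vertices differ only in the last $r$ letters of their $i$--th word. They have distance at most $2r$ in $\Delta_R$, since those letters can be deleted and rewritten while another word is lengthened and shortened again. So $\Lambda$ has diameter at most $2Lr$.

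Finally, $\Lambda$ is contained in $G$, and in the single coset $M(Z_i)gb_i$. For $h\in\Lambda$ this gives $\Lambda h^{-1}\subset G\cap M(Z_i)$, and thus
\[ h^{-1}\Lambda\subset h^{-1}\big(G\cap M(Z_i)\big)h\ \cap\ B(2Lr). \]
The size of $\Lambda$ is at least $2^{r/2}$ divided by a polynomial in $R$, and $\theta R\leq r\leq R$. For large $R$ it therefore exceeds $Q(2Lr)$. By Lemma~\ref{lem:growth}, $G\cap M(Z_i)$ contains $F_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The implications iv)$\Rightarrow$iii)$\Rightarrow$ii) are clear, and ii)$\Rightarrow$i) follows from Section~\ref{sec:model}. Assume i). Both i) and iv) are insensitive to passing to finite index subgroups, so we may assume that $G<M$. The inclusion is injective and Lipschitz. Restricting the regular map to the subgraphs $\Delta_R$, we obtain the hypothesis of Theorem~\ref{thm:main}. By that theorem and Lemma~\ref{lem:undistorted}, $G$ contains a copy of $F_2^n$ which is undistorted in $M$. It is then undistorted in $G$ as well.
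\end{proof}

For $n=1$, conditions ii), iii) and iv) are also equivalent. Indeed, ii) forces exponential growth, so that $G$ is not virtually abelian, and Lemma~\ref{lem:undistorted} applies with $Z_1=S$.

\section{Handlebody Groups and Other Subgroups}
Theorem~\ref{thm:main} reduces our problem to finding out which subsurfaces support free subgroups of $G$. We now do this for the groups from the introduction.

\subsection{Upper Bounds}
Let $\bar S$ be the closed surface obtained by filling in the punctures of $S$. All homology groups in this subsection have rational coefficients.

\begin{lemma}\label{lem:torus}
Suppose that $G<M$ preserves a Lagrangian subspace $\mathcal L\subset H_1(\bar S)$, and let $Y\subset S$ be a one-holed torus. Then $G\cap M(Y)$ is solvable.
\end{lemma}
\begin{proof}
Put $H=H_1(Y)$, so that $H_1(\bar S)=H\oplus H^\perp$. The group $M(Y)$ preserves $H$ and acts trivially on $H^\perp$. The kernel of its action on $H$ is generated by the twist about $\partial Y$. It thus suffices to show that $G\cap M(Y)$ has solvable image in $\mathrm{SL}(H)$.

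The subspace $\mathcal L\cap H$ is invariant and isotropic. If it is a line, we are done. Otherwise it is zero. In that case $\mathcal L$ projects onto $H$, since a vector of $H$ orthogonal to this projection lies in $\mathcal L^\perp=\mathcal L$. For $k\in G\cap M(Y)$ and $u\in\mathcal L$ we have $ku-u\in\mathcal L\cap H=0$. Hence $k$ acts trivially on $H$.
\end{proof}

\begin{proposition}\label{prop:lagrangian}
Suppose that $G<M$ is finitely generated and preserves a Lagrangian subspace of $H_1(\bar S)$. If $n\geq2$ and there is a regular map $\DL_n\to G$, then $2n\leq|\chi(S)|$.
\end{proposition}
\begin{proof}
Let $Z_1,\ldots,Z_n$ be given by Theorem~\ref{thm:main}. Suppose that $|\chi(Z_i)|\leq1$. Then $Z_i$ consists of annuli and at most one further component, which is a one-holed torus $Y$. The twists in the annuli are central in $M(Z_i)$. So the commutator subgroup of $G\cap M(Z_i)$ is trivial or contained in $G\cap M(Y)$. By Lemma~\ref{lem:torus}, $G\cap M(Z_i)$ is solvable, which is a contradiction. Hence $|\chi(Z_i)|\geq2$ for all $i$, and the claim follows since the $Z_i$ are disjoint.
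\end{proof}

\subsection{Lower Bounds}
The interval bundles of Example~\ref{ex:slides} show that a \emph{pair} of one-holed tori can support a free subgroup of the handlebody group. Such pairs occur in products of maximal size.

\begin{proposition}\label{prop:necklace}
Let $V$ be a handlebody of genus $g\geq2$, and let $0\leq2k\leq g-1$. Then $\Mcg(V)$ has an undistorted subgroup $F_2^{g-1}$, in which $k$ factors are each supported on two one-holed tori, and the others on four-holed spheres.
\end{proposition}
\begin{proof}
We assemble $V$ from two kinds of pieces, each with two free discs in its boundary. A piece of the first kind is a ball with four discs in its boundary, two of which are joined by a one-handle. A piece of the second kind is $X\times[0,1]$, for a one-holed torus $X$, with two discs in $\partial X\times[0,1]$. Arrange $g-1-2k$ pieces of the first kind and $k$ of the second kind in a cycle, joining free discs of consecutive pieces by one-handles. The result is a handlebody of genus $1+(g-1-2k)+2k=g$.

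Each piece contains a four-holed sphere in $\partial V$. It is the complement of the discs in the boundary of the ball, or in $\partial X\times[0,1]$, respectively. This four-holed sphere contains two non-isotopic, non-peripheral meridians: take curves enclosing the two free discs along two different arcs. The twists about them lie in $\Mcg(V)$ and generate a free group.

In a piece of the second kind, the maps $\psi\times\mathrm{id}$ with $\psi\in\Mcg(X)$ give a further subgroup of $\Mcg(V)$ which contains $F_2$. On $\partial V$ it is supported in $X\times\{0,1\}$.

We have found $(g-1-2k)+2k=g-1$ subgroups with disjoint supports. By Lemma~\ref{lem:undistorted} they contain free subgroups whose product is undistorted in $\Mcg(\partial V)$, and hence in $\Mcg(V)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:handlebody}]
The handlebody group preserves the kernel of $H_1(\partial V)\to H_1(V)$, which is Lagrangian. If $n\geq2$ and $F_2^n$ coarsely embeds into $\Mcg(V)$, then Proposition~\ref{prop:lagrangian} gives $2n\leq2g-2$. For $n\leq 1$ there is nothing to prove. The second claim is Proposition~\ref{prop:necklace}.
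\end{proof}

\subsection{Braid Groups and Coxeter Groups}
\begin{proof}[Proof of Corollary~\ref{cor:braid}]
Let $S$ be $\Sigma$ with $m$ punctures. By the Birman exact sequence, $B_m(\Sigma)$ is the kernel of $M\to\Mcg(\Sigma)$, and so it acts trivially on $H_1(\Sigma)$. Suppose that $F_2^n$ coarsely embeds, where we may assume $n\geq2$. Proposition~\ref{prop:lagrangian} gives $2n\leq2g-2+m$.

By Theorem~\ref{thm:general}, the pure braid group contains a product $H_1\times\cdots\times H_n$ of nonabelian free groups. The number of factors in such a product is subadditive in group extensions. Namely, let $J$ be a normal subgroup. The factors which meet $J$ nontrivially meet it in nonabelian free groups. The product of the other factors meets $J$ trivially, as otherwise a commutator would give a nontrivial element of $J$ in one of them. Now, the pure braid group is an iterated extension of $m$ free or surface groups, none of which contains $F_2^2$. Hence $n\leq m$.

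For the converse, choose a pants decomposition of $\Sigma$. Put one puncture into each of $\min\{m,2g-2\}$ pairs of pants. Put the remaining punctures, two at a time, into disjoint annuli parallel to a pants curve, with a possible last puncture in an annulus of its own. Pushing one puncture inside a punctured pair of pants, or inside a twice-punctured annulus, gives a copy of $F_2$ in $B_m(\Sigma)$. These copies have disjoint supports, and there are $\min\{m,\,g-1+\lfloor m/2\rfloor\}$ of them.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:coxeter}]
A finitely generated Coxeter group has a finite index subgroup which embeds into a finitely generated right-angled Artin group \cite{HW}. Every such Artin group embeds into a mapping class group \cite{Kob}. The first claim therefore follows from Theorem~\ref{thm:general} and the remark after its proof. The second follows since the existence of a coarse embedding of $F_2^n$ is invariant under quasi-isometry.
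\end{proof}

\end{document}
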